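\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\G}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\back}{\backslash}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\PD}{\operatorname{PD}}

\begin{document}

\title[Capped cycles on Hilbert modular surfaces]{A Short Proof of the Theta Correspondence for Capped Cycles on Hilbert Modular Surfaces}
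\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Hirzebruch and Zagier \cite{HZ} discovered that the intersection numbers of the special curves on a Hilbert modular surface are the Fourier coefficients of modular forms of weight $2$. Kudla and Millson \cite{KM1,KM90} explained results of this kind by a theta series with values in differential forms, which they integrate over compact cycles. Funke and Millson \cite{FM} extended this lift, for Hilbert modular surfaces, to cycles which run out to the Borel--Serre boundary.

In this paper we give a short proof of the main theorem of \cite{FM}, for all lattice cosets, all subgroups of finite index, and any number of cusps. The proof rests on one observation: every class of degree $2$ is represented by a form which remains $dd^c$-closed when it is cut off near the cusps.

\subsubsection*{The geometric theta correspondence}

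Let $X$ be the Hilbert modular surface attached to a lattice coset $L+h$ of level $N$ in a rational quadratic space of signature $(2,2)$ and Witt index $1$. It carries special curves $C_n$, $n>0$, and a K\"ahler form $\omega$. The Kudla--Millson series $\theta_\varphi(\tau)$ is a closed $(1,1)$-form on $X$ which has weight $2$ in $\tau\in\h$. Its integral over a compact cycle $C$ is the generating series of the numbers $C_n\cdot C$.

Each boundary component of the Borel--Serre compactification $\Xb$ is a torus bundle over a circle. The curve $C_n$ ends in circles in the torus fibers, and these bound a rational chain $A_n$ in $\partial\Xb$. One normalizes $A_n$ so that, at each cusp, the area form $\Omega$ of the fibers has integral zero over it. The capped cycle $C_n^c=C_n-A_n$ then has a well-defined class in $H_2(X,\Q)$.

\subsubsection*{The main results}

We prove the following two theorems, which are Theorems 1.1 and 1.2 of \cite{FM}.\footnote{Numbered references to \cite{FM} are to the arXiv version of August 2011.} The first is needed to state the second. The form $\theta_\phi$ in it is an explicit theta series of signature $(1,1)$ with values in the $1$-forms on $\partial\Xb$.

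\begin{theorem}[Theorem~\ref{restriction}]
The form $\theta_\varphi$ extends smoothly to $\Xb$, and its restriction to $\partial\Xb$ is $d\theta_\phi$. The series $\theta_\phi$ has weight $2$.
\end{theorem}

Thus the pair $(\theta_\varphi,\theta_\phi)$ has a class in $H^2(\Xb,\partial\Xb)=H^2_c(X)$. Put $q=e^{2\pi i\tau}$.

\begin{theorem}[Theorem~\ref{main}]\label{intro-main}
In $H^2_c(X,\Q)\otimes M_2(\G(N))$ we have
\[
[\theta_\varphi,\theta_\phi]=-\frac{\delta_{h0}}{2\pi}[\omega]+\sum_{n>0}\PD[C_n^c]\,q^n .
\]
\end{theorem}

Here is the argument. We must pair both sides with a closed $2$-form $\eta$ on $\Xb$, and we may take $\eta$ to be a multiple of $\Omega$ near each cusp. In the coordinates $z_j=w_j+iy_j$ of $\h\times\h$, the form $\Omega$ is a multiple of $dw_1\wedge dw_2$, and for every smooth function $\rho$ of $y_1,y_2$,
\begin{equation}\label{key}
dd^c\bigl(\rho(y)\,dw_1\wedge dw_2\bigr)=0 .
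\end{equation}
So for a cutoff function $\rho$ the form $\rho\eta$ has compact support and is $dd^c$-closed, although in general it is not closed. That suffices, because the $n$-th coefficient of $\theta_\varphi$ differs from the current $C_n$ by $dd^c$ of Kudla's Green function. There is no boundary term to compute.

\subsubsection*{Relation to the work of Funke and Millson}

The theorems, the capped cycles and the series $\theta_\phi$ are due to Funke and Millson. Their proof uses a singular primitive of the $n$-th coefficient of $\theta_\varphi$, taken from \cite{BF}, and their cutoff leaves a term at infinity. To evaluate it they find the boundary values of the singular primitive, and they show that a second singular form is a linking dual of $\partial C_n$. They also use two auxiliary Schwartz forms to prove holomorphy in $\tau$, and the Weil representation on a function outside the Schwartz space to prove that $\theta_\phi$ is modular. We need none of these steps. Their results on linking numbers are of independent interest and are not reproved here.

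Our proof quotes neither a result of \cite{FM}, nor the restriction theorem of \cite{FMres}, nor the theorem of \cite{KM90}. Apart from the standard description of the cusps and basic topology, it uses Poisson summation, the transformation law of Siegel theta series, and the Poincar\'e--Lelong formula.

\subsubsection*{Relation to other proofs of the Hirzebruch--Zagier theorem}

On the smooth compactification $\tilde X$, modularity can be obtained from Borcherds products \cite{Bo2,BBK,BZ}, or from \cite{KM90} and a splitting of $H_2(\tilde X)$, see \cite[Remark~7.10]{FM} and \cite{EGT}. The torus fibers bound in $\tilde X$, so those statements do not see the normalization of the caps. Theorem~\ref{intro-main} does see it, through the classes $\eta$ which are nonzero on the boundary. These are the classes for which \eqref{key} is needed.

\subsubsection*{Currents}

The Green function and its current equation are due to Kudla \cite{K97,K03}, see also \cite{BF}. We include the short proof. The function is recalled in \cite[Remarks 8.3 and 8.5]{FM}, where a modification at the cusps is proposed, and Berndt and K\"uhn \cite{BK} study such a modification in the split case. We use it only on compact sets. Our way of writing the Kudla--Millson form is that of Mathai and Quillen \cite{MQ}, as in \cite{Ga,Br}.

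\section{The Hilbert modular surface and its boundary}

\subsection{The arithmetic quotient}\label{quotient}

Let $V$ be a rational quadratic space of signature $(2,2)$ and Witt index $1$, and put $Q(x)=\frac12(x,x)$ and $G=\SO_0(V_\R)$. We realize the space $D$ of negative $2$-planes in $V_\R$ as one component of
\[
\{[Z]\in\mathbb P(V_\C):\ (Z,Z)=0,\ (Z,\bar Z)<0\}.
\]
Let $L$ be an even lattice of level $N$ with dual $L^\#$, let $h\in L^\#$, and put $\calL=L+h$. We set $\delta_{h0}=1$ if $h\in L$ and $\delta_{h0}=0$ otherwise. Let $\G$ have finite index in the stabilizer of $\calL$ in $G$, and put $X=\G\back D$.

In general $X$ is an orbifold. As in \cite{FM}, forms, cycles and rational cohomology classes on $X$ are understood as invariant ones on a finite normal manifold cover. The classes in the main theorem are canonical, hence invariant under the covering group. We may therefore pass to a normal subgroup of finite index, and we assume that $\G$ is neat and acts trivially on $L^\#/L$.

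\subsection{Coordinates at a cusp}

Let $P$ be the stabilizer of the line through a primitive isotropic vector $u\in L$. Choose an isotropic $u'\in V$ with $(u,u')=1$. Then $W=\{u,u'\}^\perp$ is anisotropic of signature $(1,1)$. Each point of $D$ has a unique representative
\[
Z=u'+z-Q(z)u,\qquad z=w+iy\in W_\C .
\]
We choose linear coordinates on $W_\R$ in which $Q(z)=-z_1z_2$ and $D$ is given by $y_1,y_2>0$, and we write
\[
y_1=te^{s},\qquad y_2=te^{-s}.
\]
Then $(Z,\bar Z)=-4t^2$. For $x=au+\la+bu'$ with $\la\in W_\R$ we use the \emph{dual} coordinates of $\la$, defined by $(\la,z)=\la_1z_1+\la_2z_2$. Thus $Q(x)=ab-\la_1\la_2$. Put
\[
\sigma=\sigma_x=\frac{(x,Z)}{t}=\frac{a+\la_1z_1+\la_2z_2+bz_1z_2}{t}.
\]
The function $|\sigma|^2=4|(x,Z)|^2/|(Z,\bar Z)|$ on $V_\R\times D$ is $G$-invariant. The majorant $(x,x)_z=2Q(x)+|\sigma|^2$ is the positive definite form
\begin{multline}\label{majorant}
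(x,x)_z=t^{-2}\bigl(a+(\la,w)+bw_1w_2\bigr)^2\\
+e^{2s}(\la_1+bw_2)^2+e^{-2s}(\la_2+bw_1)^2+t^2b^2 .
\end{multline}
We also put
\[
\kappa=\frac12\Bigl(\frac{dw_1}{y_1}+\frac{dw_2}{y_2}\Bigr),\qquad
\kappa_P=t\kappa=\frac12(e^{-s}dw_1+e^sdw_2).
\]
The invariant K\"ahler form is $\omega=d\kappa=\frac12\sum_j y_j^{-2}dw_j\wedge dy_j$. With $dd^c=\frac{i}{2\pi}\partial\bar\partial$ we have
\begin{equation}\label{logt}
\partial\log t^2=\frac{dt}{t}-i\kappa,\qquad dd^c\log t^2=-\frac{\omega}{2\pi}.
\end{equation}

\subsection{The Borel--Serre compactification}

We recall the structure of the cusps, see \cite{BS,vdG}. The group $\G_P=\G\cap P$ acts on $z$ by rational affine maps. It is generated by the translations in a lattice $\Lambda\subset W$ and one hyperbolic element $\gamma$. The fixed point of $\gamma$ in $W_\R$ is rational, and we choose $u'$ so that it is the origin. Then, for some $\eps>1$,
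\[
\gamma(w_1,w_2,s,t)=(\eps w_1,\ \eps^{-1}w_2,\ s+\log\eps,\ t).
\]
The quotient $e'(P)$ of the $(w,s)$-space by $\G_P$ is a bundle over a circle with fiber $W_\R/\Lambda$. For large $T_0$, the surface $X$ is the union of a compact set and finitely many disjoint ends $e'(P)\times(T_0,\infty)$, one for each cusp. The manifold with boundary $\Xb$ is obtained by adding $t=\infty$, with $1/t$ as the coordinate normal to the boundary.

\section{(Co)homology}

\subsection{The boundary components}\label{boundary-homology}

Let $\Omega_P$ be the multiple of $dw_1\wedge dw_2$ for which a fiber has area $1$. It is a closed form on $e'(P)$ and on the corresponding end. Since $\gamma-1$ is invertible on $W$, the Wang sequence shows that every circle in a fiber is a rational boundary in $e'(P)$, and that the fiber spans $H_2(e'(P),\Q)$. Hence $\Omega_P$ has rational periods and spans $H^2(e'(P))$.

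\begin{lemma}\label{normal}
Every class in $H^2(\Xb,\C)$ is represented by a closed form which, near each $e'(P)$, is a constant multiple of $\Omega_P$.
\end{lemma}

\begin{proof}
On $e'(P)\times(T_0,\infty]$ a closed form can be written as $c_P\Omega_P+d\beta_P$. Subtract $\sum_Pd(\chi(t)\beta_P)$, where $\chi$ is $0$ near $T_0$ and $1$ near $\infty$.
\end{proof}

\subsection{Compactly supported cohomology}

A class in $H_c^2(X)=H^2(\Xb,\partial\Xb)$ is given by a closed $2$-form $\alpha$ on $\Xb$ together with a $1$-form $\beta$ on $\partial\Xb$ such that $\alpha|_{\partial\Xb}=d\beta$. We denote it by $[\alpha,\beta]$. Its values on a relative cycle $C$ and on a closed $2$-form $\eta$ on $\Xb$ are
\begin{equation}\label{pairing}
\int_C\alpha-\int_{\partial C}\beta
\qquad\text{and}\qquad
\int_X\eta\wedge\alpha-\int_{\partial\Xb}\eta\wedge\beta .
\end{equation}
By Lefschetz duality the second pairing, between $H^2_c(X)$ and $H^2(\Xb)$, is perfect. For an absolute cycle $C$, the class $\PD[C]\in H^2_c(X)$ is the one whose value on $\eta$ is $\int_C\eta$.

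The form $\omega=d(\kappa_P/t)$ is smooth on $\Xb$ and restricts to zero on the boundary. We write $[\omega]=[\omega,0]$ and $\vol(C)=\int_C\omega$.

\section{Capped special cycles}

\subsection{The special cycles near the boundary}

For $x\ne0$ let $D_x\subset D$ be the divisor of $(x,Z)$. It is a smooth curve if $Q(x)>0$, and it is empty otherwise. Put $\calL_n=\{x\in\calL: x\neq0,\ Q(x)=n\}$, and fix a norm on $V_\R$. On each compact subset of $D$ there is a $c>0$ with
\begin{equation}\label{locfin}
|\sigma_x|^2\ge c\|x\|^2-2n\qquad(x\in\calL_n).
\end{equation}
So $\sum_{x\in\calL_n}D_x$ is locally finite. It descends to the special cycle $C_n$ on $X$, which is zero for $n\le0$.

\begin{lemma}\label{ends}
Let $n>0$. In the part $t>\max(T_0,\sqrt{2n})$ of the end at $P$, the cycle $C_n$ is the product of the $t$-axis with a finite sum of circles. Each circle is the image of a rational affine line in a fiber. In particular, $\Omega_P$ vanishes on this part of $C_n$.
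\end{lemma}

\begin{proof}
On $D_x$ we have $2n=(x,x)_z\ge t^2b^2$, and $b=(x,u)$ is an integer. So only vectors with $b=0$ occur. For these, $D_x$ is given by
\[
a+(\la,w)=0,\qquad \la_1e^s+\la_2e^{-s}=0 .
\]
The first equation defines a rational line, the second fixes $s$, and $t$ is free. The number of circles is finite because $e'(P)$ is compact.
\end{proof}

\subsection{The caps}

By Lemma~\ref{ends}, $C_n$ extends to a relative cycle in $\Xb$.

\begin{proposition}
There is a rational $2$-chain $A_n$ in $\partial\Xb$ with $\partial A_n=\partial C_n$ and $\int_{A_n\cap e'(P)}\Omega_P=0$ for all $P$. It is unique up to boundaries.
\end{proposition}

\begin{proof}
Let $c\subset e'(P)$ be one of the circles. By Section~\ref{boundary-homology} it bounds a rational chain $A$. Since $c$ contains a torsion point of its fiber, there is an integer $m>1$ such that the self-map $[m](w,s)=(mw,s)$ of $e'(P)$ maps $c$ to itself, with degree $m$. Then $[m]_*A-mA$ is a rational cycle, up to a chain in $c$. As $[m]^*\Omega_P=m^2\Omega_P$, its period is $(m^2-m)\int_A\Omega_P$. Hence $\int_A\Omega_P$ is rational, and we make it zero by subtracting a rational multiple of a fiber. Uniqueness holds because a $2$-cycle in $e'(P)$ with period zero is a boundary.
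\end{proof}

Multiplication on torus fibers is a familiar device, used for instance in \cite{Yao} in the construction of caps. Here it replaces the explicit chains of \cite[\S4.3]{FM}.

\begin{definition}
The capped cycle is $C_n^c=C_n-A_n$. It defines a class in $H_2(\Xb,\Q)=H_2(X,\Q)$.
\end{definition}

\section{Schwartz forms and theta series}

Throughout, $v=\operatorname{Im}\tau$ and $q^n=e^{2\pi in\tau}$.

\subsection{The form for $V$}

Put $\nabla\sigma=d\sigma+i\sigma\kappa$. By \eqref{logt} this is $\sigma\,\partial\log|\sigma|^2$ wherever $\sigma\neq0$. The Kudla--Millson form is $\varphi(x)=\varphi^0(x)e^{-2\pi Q(x)}$, where
\begin{align}
\varphi^0(x)&=e^{-\pi|\sigma|^2}\Bigl(\frac i2\,\nabla\sigma\wedge\overline{\nabla\sigma}-\frac{\omega}{2\pi}\Bigr)\label{KM1}\\
&=e^{-\pi|\sigma|^2}\,\frac i2\,d\sigma\wedge d\bar\sigma-\frac1{2\pi}\,d\bigl(e^{-\pi|\sigma|^2}\kappa\bigr).\label{KM2}
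\end{align}
The first expression shows that $\varphi^0$ is $G$-equivariant, and the second that $\varphi^0(x)$ is closed.

To recover the usual formula, take an orthonormal frame $e_1,\dots,e_4$ with $Z/t=\sqrt2(e_3+ie_4)$. Write $x=\sum x_je_j$ and $\omega_{jk}=(e_j,de_k)$. Then $\nabla\sigma=\sqrt2\sum_{j\le2}x_j(\omega_{j3}+i\omega_{j4})$ and $\omega=\sum_{j\le2}\omega_{j3}\wedge\omega_{j4}$, so that
\[
\varphi(x)=\sum_{j,k\le2}\Bigl(2x_jx_k-\frac{\delta_{jk}}{2\pi}\Bigr)e^{-\pi(x,x)_z}\,\omega_{j3}\wedge\omega_{k4}.
\]
This is the form $\varphi_2$ of \cite[\S5.2]{FM}. Its theta series
\[
\theta_\varphi(\tau)=\theta_\varphi(\tau,\calL)=\sum_{x\in\calL}\varphi^0(\sqrt v\,x)\,q^{Q(x)}
\]
is a closed $2$-form on $X$. At each point of $D$, its coefficients are $2v$ times the Siegel theta series of the polynomials $x_jx_k$. We quote their transformation law.

\begin{proposition}[{\cite{KM1}, \cite[Theorem~4.1]{Bo1}}]\label{law}
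The vector $(\theta_\varphi(\tau,L+h))_{h\in L^\#/L}$ transforms with weight $2$ under $\SL_2(\Z)$, according to the Weil representation on $\C[L^\#/L]$. This representation is trivial on $\G(N)$.
\end{proposition}

\subsection{The form for $W$}

Fix a cusp $P$. For $\la\in W_\R$ put $\mu=\la_1e^s+\la_2e^{-s}$, and let $E(r)=2\int_0^re^{-\pi p^2}dp$. Define
\begin{equation}\label{phi}
\phi^0(\la)=\frac12\sum_{j=1}^2\bigl(|\la_j|-\la_jE(\mu)\bigr)dw_j-\frac1{2\pi}e^{-\pi\mu^2}\kappa_P .
\end{equation}
This $1$-form is smooth in $(w,s)$, and
\begin{equation}\label{dphi}
d\phi^0(\la)=e^{-\pi\mu^2}(\la,dw)\wedge d\mu-\frac1{2\pi}\,d\bigl(e^{-\pi\mu^2}\kappa_P\bigr).
\end{equation}
Let $\calL_W$ be the projection of $\calL\cap u^\perp$ to $W$. It is empty or a $\gamma$-stable coset of a lattice. On $e'(P)$ we set
\[
\theta_\phi(\tau)=v^{-1/2}\sum_{\la\in\calL_W}\phi^0(\sqrt v\,\la)\,q^{Q(\la)} .
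\]

\begin{lemma}
The series converges locally uniformly with all derivatives in $(w,s)$, and defines a $1$-form on $e'(P)$ of the shape
\begin{equation}\label{shape}
f_1(s)\,dw_1+f_2(s)\,dw_2 .
\end{equation}
\end{lemma}

\begin{proof}
The terms have this shape and are permuted by $\gamma$. Each derivative in $s$ of positive order of a term is locally bounded by a polynomial in $\la$ times the Gaussian
\begin{equation}\label{gauss}
e^{-\pi v\mu^2}|q^{Q(\la)}|=e^{-\pi v(\la_1^2e^{2s}+\la_2^2e^{-2s})}.
\end{equation}
So it is enough to prove absolute convergence at $s=0$. Since $|E(r)-\sgn r|\le e^{-\pi r^2}$, we may replace $E$ by $\sgn$ and drop the last term of \eqref{phi}. The remaining coefficients $\frac12(|\la_j|-\la_j\sgn(\la_1+\la_2))$ vanish unless $n=Q(\la)>0$, and are at most $\min(|\la_1|,|\la_2|)$. The sum of this minimum over a $\gamma$-orbit is at most $2\sqrt n/(1-\eps^{-1})$. Each orbit meets the box $|\la_1|,|\la_2|\le\sqrt{\eps n}$, so there are $O(n)$ orbits for a given $n\in\frac1N\Z$. Finally, $\sum_{n>0} n^{3/2}|q^n|$ converges.
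\end{proof}

\begin{remark}
This is the series of \cite{FM}. Their coordinate $w$ is the negative of ours. Let $e_2,e_3\in W_\R$ be the vectors with $(z_1,z_2)$-coordinates $(1,-1)/\sqrt2$ and $(1,1)/\sqrt2$, and let $\la=x_2e_2+x_3e_3$ with $x_3\ne0$. Then $\la_1=(x_2-x_3)/\sqrt2$ and $\la_2=-(x_2+x_3)/\sqrt2$. At $s=0$, formula \eqref{phi} becomes $-\bigl((A+A')e_2+(B+B')e_3,\,dw\bigr)$ with
\begin{align*}
A&=\frac{x_2\sgn x_3}{2\sqrt\pi}\,\G(\tfrac12,2\pi x_3^2), &
B&=\frac{|x_3|}{2\sqrt\pi}\,\G(\tfrac12,2\pi x_3^2)-\frac{e^{-2\pi x_3^2}}{2\sqrt2\,\pi},\\
A'&=-\sgn(x_2x_3)B', & B'&=\tfrac12\max(|x_2|-|x_3|,0).
\end{align*}
After multiplication by $e^{-2\pi Q(\la)}$ these are the four functions which define $\phi^P_{0,1}$ in \cite[\S5.3]{FM}. Equivariance and continuity give the agreement for all $s$ and $\la$. The function $B+B'$ goes back to \cite[\S2.3]{HZ}, and the use of $E$ follows Zwegers \cite{Zw}.
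\end{remark}

\section{The generating series}

\subsection{The restriction of the theta series}

As in \cite{FMres}, we find the boundary values by Poisson summation along $u$. Formula \eqref{KM2} keeps the calculation short.

\begin{theorem}\label{restriction}
The form $\theta_\varphi$ extends smoothly to $\Xb$, and $\theta_\varphi|_{\partial\Xb}=d\theta_\phi$. The series $\theta_\phi$ transforms with weight $2$ under $\G(N)$.
\end{theorem}

\begin{proof}
Fix $\tau$ and a cusp, let $(w,s)$ range over a compact set, and let $t\geq1$. Call a function or form \emph{negligible} if, for some $c>0$, it and each of its derivatives is $O(e^{-ct^2})$. A negligible form extends smoothly by zero to $1/t=0$. We show that $\theta_\varphi-d\theta_\phi$ is negligible.

If $b\ne0$, then \eqref{majorant} gives $(x,x)_z\ge t^2/2+c\|x\|^2/t^2$ for some $c>0$. Each derivative of the term of $x$ is bounded by a polynomial in $t$ and $\|x\|$ times $e^{-\pi v(x,x)_z}$. So the sum of these terms is negligible.

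If $b=0$, then $\la\in\calL_W$, and for given $\la$ the number $a$ runs through a coset $a_0+\Z$. We have $\sigma=p+i\mu$ with $p=(a+(\la,w))/t$, and \eqref{KM2} becomes
\begin{multline*}
\varphi^0(\sqrt v\,x)=v\,\frac{e^{-\pi vp^2}}{t}\,e^{-\pi v\mu^2}\bigl((\la,dw)-p\,dt\bigr)\wedge d\mu\\
-\frac1{2\pi}\,d\Bigl(\frac{e^{-\pi vp^2}}{t}\,e^{-\pi v\mu^2}\kappa_P\Bigr).
\end{multline*}
By Poisson summation,
\[
\sum_{a\in a_0+\Z}\frac{e^{-\pi vp^2}}{t}=v^{-1/2}\sum_{k\in\Z}e^{-\pi k^2t^2/v}\,e^{2\pi ik(a_0+(\la,w))},
\]
which is $v^{-1/2}$ plus a negligible function. Differentiating this identity in $a_0$ shows that $\sum_ap\,e^{-\pi vp^2}$ is negligible. By \eqref{dphi}, therefore, $\sum_a\varphi^0(\sqrt v\,x)$ equals $v^{-1/2}d\phi^0(\sqrt v\,\la)$ up to a negligible error. The error and each of its derivatives is bounded by $e^{-\pi t^2/(2v)}e^{-\pi v\mu^2}$ times a polynomial in $\la$. By \eqref{gauss} it stays negligible when we multiply by $q^{Q(\la)}$ and sum over $\la$. This proves the first assertion.

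A closed form of the shape \eqref{shape} has constant coefficients, and invariance under $\gamma$ forces these to vanish. Hence $\theta_\phi$ is the only primitive of $\theta_\varphi|_{\partial\Xb}$ of this shape. It is therefore independent of our choices of coordinates, and it inherits the transformation law of $\theta_\varphi$.
\end{proof}

\subsection{Main result}

The following is \cite[Theorem~7.7]{FM}. We prove it in Section~\ref{currents}.

\begin{theorem}\label{main}
We have
\[
[\theta_\varphi,\theta_\phi](\tau)=-\frac{\delta_{h0}}{2\pi}[\omega]+\sum_{n>0}\PD[C_n^c]\,q^n\ \in\ H_c^2(X,\Q)\otimes M_2(\G(N)).
\]
Equivalently, for every closed $2$-form $\eta$ on $\Xb$,
\begin{equation}\label{main-eta}
\int_X\eta\wedge\theta_\varphi-\int_{\partial\Xb}\eta\wedge\theta_\phi
=-\frac{\delta_{h0}}{2\pi}\int_X\eta\wedge\omega+\sum_{n>0}\Bigl(\int_{C_n^c}\eta\Bigr)q^n,
\end{equation}
and this is a holomorphic modular form of weight $2$ for $\G(N)$. In particular, for every relative $2$-cycle $C$ in $\Xb$,
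\[
\int_C\theta_\varphi-\int_{\partial C}\theta_\phi=-\frac{\delta_{h0}}{2\pi}\vol(C)+\sum_{n>0}(C_n^c\cdot C)\,q^n\ \in\ M_2(\G(N)).
\]
\end{theorem}

\subsection{The Hirzebruch--Zagier theorem}

We recall from \cite{FM} how the theorem of \cite{HZ} follows. Let $j:X\to\tilde X$ be the inclusion into the resolution of the cusps. Let $T_n$ be the closure of $C_n$, and let $T_n^c$ be its projection to the orthogonal complement of the cusp curves in $H_2(\tilde X,\Q)$. Identify $\Xb$ with the part $t\le T$ of $X$, for large $T$. Then $j_*C_n^c$ misses the cusp curves, while $T_n-j_*C_n^c$ lies in a neighborhood which retracts onto them. So $j_*C_n^c=T_n^c$, and Theorem~\ref{main} for $C=C_m$ gives
\[
-\frac{\delta_{h0}}{2\pi}\vol(C_m)+\sum_{n>0}(T_n^c\cdot T_m)\,q^n\ \in\ M_2(\G(N)).
\]

\section{Currents and the proof of the main result}\label{currents}

\subsection{The lift of $dd^c$-closed forms}

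For $x\neq0$, Kudla's Green function is
\[
\xi(x)=\int_r^\infty e^{-p}\,\frac{dp}{p},\qquad r=\pi|\sigma_x|^2 .
\]

\begin{lemma}[Kudla \cite{K97,K03}]\label{green}
The function $\xi(x)$ is locally integrable on $D$, and $dd^c[\xi(x)]+\delta_{D_x}=\varphi^0(x)$ as currents.
\end{lemma}

\begin{proof}
The sum $\xi+\log r$ is an entire function of $r$, so $\xi+\log|(x,Z)|^2$ is smooth on $D$. By the Poincar\'e--Lelong formula $dd^c[\log|(x,Z)|^2]=\delta_{D_x}$, the current $dd^c[\xi]+\delta_{D_x}$ is a smooth form. We may compute it away from $D_x$. There $\bar\partial\xi=-e^{-r}\bar\partial\log r$, and $dd^c\log r=\omega/2\pi$ by \eqref{logt}. Hence
\[
dd^c\xi=e^{-r}\Bigl(\frac{i}{2\pi}\,r\,\partial\log r\wedge\bar\partial\log r-\frac\omega{2\pi}\Bigr),
\]
which is \eqref{KM1}.
\end{proof}

For closed forms the next statement is the theorem of Kudla and Millson \cite{KM90}. Lemma~\ref{green} gives it under a weaker hypothesis.

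\begin{proposition}\label{compact}
Let $\eta$ be a compactly supported $2$-form on $X$ with $dd^c\eta=0$. Then
\[
\int_X\eta\wedge\theta_\varphi=-\frac{\delta_{h0}}{2\pi}\int_X\eta\wedge\omega+\sum_{n>0}\Bigl(\int_{C_n}\eta\Bigr)q^n\ \in\ M_2(\G(N)).
\]
\end{proposition}

\begin{proof}
Fix $v$ and $n\in\Q$. By \eqref{locfin}, the $\G$-invariant series $\Xi_n=\sum_{x\in\calL_n}\xi(\sqrt v\,x)$ converges uniformly on any compact subset of $D$, once finitely many terms are omitted. So we may sum Lemma~\ref{green} over $\calL_n$ and descend to $X$. Evaluating on $\eta$ gives
\[
\int_X\eta\wedge\sum_{x\in\calL_n}\varphi^0(\sqrt v\,x)-\int_{C_n}\eta=\int_X\Xi_n\,dd^c\eta=0 .
\]
The series $\theta_\varphi$ converges absolutely and uniformly on the support of $\eta$. Since $C_n=0$ for $n\le0$ and $\varphi^0(0)=-\omega/2\pi$, the expansion follows. It shows that the integral is holomorphic on $\h$ and at $\infty$. This holds for every coset $L+h$, so Proposition~\ref{law} gives both the modularity and the holomorphy at the other cusps.
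\end{proof}

\subsection{Proof of Theorem~\ref{main}}

By Lefschetz duality it suffices to prove the assertion about \eqref{main-eta}. Both sides depend only on the class of $\eta$. By Lemma~\ref{normal} we may assume that $\eta=c_P\Omega_P$ for $t\geq T_1$ in the end at $P$, for some $T_1>T_0$. Then $\eta\wedge\theta_\phi=0$ on $\partial\Xb$ by \eqref{shape}, and $\int_{A_n}\eta=0$ by the normalization of the caps. So we have to show that the conclusion of Proposition~\ref{compact} holds for this $\eta$.

For $T>T_1$ let $\rho_T:X\to[0,1]$ be a smooth function which in the ends depends only on $t$, vanishes for $t\ge T+1$, and equals $1$ outside the regions $t>T$. We claim that
\[
dd^c(\rho_T\eta)=0 .
\]
Outside the regions $t\geq T$ the form $\rho_T\eta$ is closed, and $\partial\bar\partial=\partial d$. For $t>T_1$ we have $dd^c(\rho_T\eta)=c_P\,dd^c\rho_T\wedge\Omega_P$, because $\Omega_P$ has constant coefficients. Now $\rho_T$ depends only on $y$ and its Hessian is symmetric, so
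\[
dd^c\rho_T=\frac{i}{8\pi}\sum_{j,k}\frac{\partial^2\rho_T}{\partial y_j\partial y_k}\,dz_j\wedge d\bar z_k
=\frac1{4\pi}\sum_{j,k}\frac{\partial^2\rho_T}{\partial y_j\partial y_k}\,dw_j\wedge dy_k .
\]
Every term contains $dw_1$ or $dw_2$, so its product with $\Omega_P$ is zero. This proves the claim.

Proposition~\ref{compact} therefore applies to $\rho_T\eta$, and gives
\[
\int_X\rho_T\eta\wedge\theta_\varphi=-\frac{\delta_{h0}}{2\pi}\int_X\rho_T\eta\wedge\omega+\sum_{n>0}\Bigl(\int_{C_n}\rho_T\eta\Bigr)q^n\ \in\ M_2(\G(N)).
\]
Let $T\to\infty$. For each $\tau$ the left side tends to $\int_X\eta\wedge\theta_\varphi$, since $\eta\wedge\theta_\varphi$ is smooth on the compact manifold $\Xb$ by Theorem~\ref{restriction}. The space $M_2(\G(N))$ has finite dimension, so the pointwise limit lies in it and the Fourier coefficients converge. The constant term tends to $-\frac{\delta_{h0}}{2\pi}\int_X\eta\wedge\omega$. By Lemma~\ref{ends}, the $n$-th coefficient equals $\int_{C_n}\eta$ as soon as $T>\sqrt{2n}$. This proves Theorem~\ref{main}. \qed

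\end{document}
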